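\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\sign}{sign}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\go}{\omega}
\newcommand{\tf}{\textsc{f}}
\newcommand{\finish}[1]{\par\nopagebreak\hfill$\stackrel{\text{#1}}{\Box}$\par\medskip}

\begin{document}

\title[A short proof of the smoothing inequality]
{A short proof of the smoothing inequality\\ for polymer depinning transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
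Giacomin and Toninelli proved that the free energy of disordered pinning models,
and of copolymers at a selective interface, vanishes at least quadratically at the
critical point. We give a short proof of their theorem in its full generality.
It consists of two elementary finite volume estimates, joined by the
Cauchy--Schwarz inequality. The proof needs no constrained free energy, no
differential inequality, no entropy estimate and no ergodic theorem or law of
large numbers. It is the same for both models and for every integrable,
non--degenerate law of the charges, and it gives an explicit constant at all
temperatures.
\end{abstract}

\maketitle

\section{Introduction and models}

A phase transition that is discontinuous in a homogeneous system may become
continuous when frozen impurities are added. The best known example is the two
dimensional random field Ising model \cite{IM,AW}. For directed polymers that
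interact with a line of random charges, the effect was established by Giacomin and
Toninelli \cite{GT}. Their {\sl smoothing inequality} bounds the free energy by a
constant times the squared distance from the critical point, although the
homogeneous model may have a first order transition.

The purpose of this note is to give a simpler proof of that inequality. The
mechanism is the one found in \cite{GT}. At criticality, very favorable stretches
of disorder must be very rare, since otherwise the polymer would localize by
jumping from one to the next. What we simplify is the way this observation is made
quantitative and, above all, the way it is turned into a bound on the free energy
when the charges are not Gaussian. We first define the two models of \cite{GT} in a
common notation.

\subsection{Pinning and wetting on a random line}
\label{sec:pin}
Let $S=\{S_n\}_{n\ge0}$ be a process with law $\bP$ that starts from a point $0$
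and starts afresh, independently of its past, at each visit to $0$. A homogeneous
Markov chain is the main example. For the pinning model only the zeros of $S$
matter, so the assumption is just that they form a renewal sequence. Let $\tau_1$
be the first return time to $0$, possibly infinite, and set $K(n):=\bP(\tau_1=n)$.
We assume that, for some period $s\in\N$, returns occur only at times in $s\N$,
that $\bP(S_N=0)>0$ for all $N\in s\N$, and that
\begin{equation}
\label{eq:K}
\liminf_{n\to\infty}\frac{\log K(sn)}{\log n}\,\ge\,-\ga
\end{equation}
for some $\ga\in[1,\infty)$. Lengths and endpoints of polymers will always be
multiples of $s$.

The disorder $\go=\{\go_n\}_{n\ge0}$ is an IID sequence with law $\bbP$. We assume
only that
\begin{equation}
\label{eq:omega}
\bbE|\go_1|<\infty,\qquad \bbE\,\go_1=0,\qquad \bbP(\go_1=0)<1 .
\end{equation}
The variable $\go_0$ does not enter the model and is there for notational
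convenience. For $\gb>0$ and $h\in\R$, the pinning model is defined by the charges
and the occupation variables
\begin{equation}
\label{eq:pin}
\eta_n:=\gb\go_n-h,\qquad \Delta_n:=\ind_{S_n=0}.
\end{equation}
The partition function of the segment between $a$ and $b\ge a$ is
\begin{equation}
\label{eq:Z}
Z_{a,b}:=\bE\left[\exp\left(\sum_{n=1}^{b-a}\eta_{a+n}\Delta_n\right);\,S_{b-a}=0\right],
\qquad Z_N:=Z_{0,N}.
\end{equation}
In particular $Z_{a,a}=1$. We will use three immediate properties:
\begin{gather}
\label{eq:triv}
\big|\log Z_N-\log\bP(S_N=0)\big|\,\le\,\sum_{n=1}^N|\eta_n|,\\
\label{eq:super}
Z_{a,c}\,\ge\,Z_{a,b}\,Z_{b,c}\qquad\text{for }a\le b\le c,\\
\label{eq:jump}
Z_{a,b}\,\ge\,\tfrac12K(b-a)\,e^{-|\eta_b|}\qquad\text{for }a<b.
\end{gather}
The first holds because $\Delta_n\in\{0,1\}$. For the second, keep only the paths
that visit $0$ at site $b$. For the third, keep only those with $\tau_1=b-a$. The
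factor $1/2$ is needed only for the copolymer.

By \eqref{eq:triv} and \eqref{eq:super}, the sequence $\bbE\log Z_N$ is finite,
super--additive and at most $N\bbE|\eta_1|$. So the {\sl quenched free energy}
exists and satisfies
\begin{equation}
\label{eq:F}
\tf(\gb,h):=\lim_{N\to\infty}\frac1N\bbE\log Z_N=\sup_N\frac1N\bbE\log Z_N .
\end{equation}
It is also the almost sure limit of $N^{-1}\log Z_N$, but we will not need this.
From \eqref{eq:jump} and \eqref{eq:K} one gets $\tf\ge0$, and from
$\Delta_n\in\{0,1\}$ one gets
\begin{equation}
\label{eq:lip}
0\,\le\,\tf(\gb,h-t)-\tf(\gb,h)\,\le\,t\qquad\text{for }t\ge0 .
\end{equation}
The polymer is called {\sl localized} if $\tf>0$ and {\sl delocalized} if $\tf=0$.
The two regimes are separated by the critical point
\begin{equation}
h_c(\gb):=\sup\{h:\ \tf(\gb,h)>0\}.
\end{equation}
If $h_c(\gb)$ is finite, then $\tf(\gb,h_c(\gb))=0$ by \eqref{eq:lip}. Note also
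that $h_c(\gb)<\infty$ whenever $\bbE\,e^{\eta_1}<\infty$. Indeed, for large $h$
one then has $\bbE\,e^{\eta_1}\le1$, so that $\bbE\log Z_N\le\log\bbE Z_N\le0$.

\subsection{Copolymers near a selective interface}
\label{sec:cop}
Now suppose in addition that $S$ takes values in $\Z$, has increments in
$\{-1,0,+1\}$ and has the same law as $-S$. The copolymer corresponds to
\begin{equation}
\label{eq:cop}
\eta_n:=-\gb\go_n-h,\qquad \Delta_n:=\ind_{S_n<0}.
\end{equation}
In fact, with $\sign(0)=+1$, its Hamiltonian is
\begin{equation}
\frac12\sum_{n=1}^N(\gb\go_n+h)\sign(S_n)
=\frac12\sum_{n=1}^N(\gb\go_n+h)+\sum_{n=1}^N\eta_n\Delta_n .
\end{equation}
The first term on the right does not depend on $S$ and contributes $h/2$ to the
free energy. Hence \eqref{eq:Z} and \eqref{eq:F} give the free energy minus $h/2$,
which is the quantity called $\tf(\gb,h)$ in \cite{GT}.

Properties \eqref{eq:triv} and \eqref{eq:super} hold as before. An excursion cannot
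change sign, so by symmetry
$\bP(\tau_1=n,\ \Delta_1=\dots=\Delta_n=0)\ge K(n)/2$. This gives \eqref{eq:jump},
and the rest of Section~\ref{sec:pin} applies unchanged.

\section{The smoothing inequality}
\label{sec:result}

The disorder enters the result only through the number
\begin{equation}
\label{eq:kappa}
\kappa=\kappa(\gb):=\frac12\,\bbE\left[1-e^{-\gb|\go_1-\go_2|}\right],
\end{equation}
which lies in $(0,1/2)$ by \eqref{eq:omega}.

\begin{theorem}
\label{th:main}
Consider the pinning model or the copolymer, under \eqref{eq:K} and
\eqref{eq:omega}. For every $\gb>0$ such that $h_c(\gb)<\infty$, and every
$h<h_c(\gb)$,
\begin{equation}
\label{eq:main}
\tf(\gb,h)\,\le\,\ga\,c(\gb)\,\big(h_c(\gb)-h\big)^2,
\qquad\text{with}\quad c(\gb):=\frac4{\kappa(\gb)^2}.
\end{equation}
\end{theorem}

This contains the main result of Giacomin and Toninelli \cite[Theorem 2.1]{GT}.
There $\go_1$ has unit variance and all exponential moments, so \eqref{eq:omega}
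holds and $h_c(\gb)<\infty$ for every $\gb$. They also require that $\go_1$ is
bounded (condition {\bf C1}), or that it has a density whose small translates have
at most quadratic relative entropy (condition {\bf C2}). Neither is needed here.
As in their statement, $c(\gb)$ depends only on $\gb$ and $\bbP$.

Let us compare the proof with the earlier ones. For Gaussian charges a compact
argument is available \cite{GTprl}, \cite[Ch.~5]{G}, because in that case changing
$h$ is the same as tilting the law of the disorder. This argument does not cover
{\bf C1}, where a translation has infinite relative entropy. In \cite{GT} the
theorem is reached through a free energy at fixed contact density and its Legendre
transform, with a differential inequality in the tilt parameter for bounded
charges. Caravenna and den Hollander \cite{CdH} separated the proof into a
smoothing inequality for the tilt and a comparison between tilting and shifting.
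The comparison again uses constrained free energies and their derivatives. They
need exponential moments only near the origin, for $\gb$ below a threshold that
depends on the range of these moments. Giacomin and Zamparo \cite{GZ}, building on
\cite{CdH}, removed that threshold for the pinning model.

We keep the division into two parts of \cite{CdH}, and we replace both parts.

\smallskip
\begin{itemize}
\item The {\sl rare stretch strategy} goes back to Monthus \cite{M} and to Bodineau
and Giacomin \cite{BG}. We run it in a finite volume, and we charge every jump the
price of the longest possible one. The distances between the good stretches then
play no role. The outcome, Lemma~\ref{lem:rare}, bounds an expectation and not a
probability. So no event has to be shown to be typical under a modified law, which
is where \cite{GT,CdH} use the super--additive ergodic theorem before applying an
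entropy estimate.
\smallskip
\item We neither translate the charges nor tilt them exponentially. Instead, with a
small probability, each charge is replaced by the larger of itself and an
independent copy. Lemma~\ref{lem:shift} says that this helps the polymer at least
as much as a proportional decrease of $h$. It reduces to an inequality in one real
variable.
\end{itemize}
\smallskip

Some further ingredients are borrowed. The explicit dependence of the polymer
measure on a single charge is already exploited in \cite[Lemma 3.4]{GT}. Replacing
independent variables one at a time is Lindeberg's device \cite{L}. Paying for a
change of the disorder law with H\"older's inequality is a familiar step for these
models, see e.g.\ \cite{DGLT}.

\begin{rem}\rm
The constant $c(\gb)$ is decreasing in $\gb$. By dominated convergence
$\kappa(\gb)/\gb\to\frac12\bbE|\go_1-\go_2|$ as $\gb\searrow0$, so $c(\gb)$ is of
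order $\gb^{-2}$ for weak disorder, as in \cite{GT}. We have not optimized the
numerical factor, and \eqref{eq:main} does not give the asymptotically sharp
constant $1/(2\gb^2)$ of \cite{CdH}. For Gaussian charges a small variation of the
proof does give this value, see Appendix~\ref{app:gauss}.
\end{rem}

\begin{rem}\rm
The hypothesis $h_c(\gb)<\infty$ only says that there is a delocalized phase. It
holds if $\bbE\,e^{\gb\go_1}<\infty$ for the pinning model, and if
$\bbE\,e^{-\gb\go_1}<\infty$ for the copolymer. The opposite tail of $\go_1$ then
needs no more than a first moment.
\end{rem}

\section{Proof of the smoothing inequality}
\label{sec:proof}

We treat the two models together. If $h_c(\gb)=-\infty$ there is nothing to prove,
so let $h_c(\gb)$ be finite. From now on, {\sl $\eta_n$ and $Z_{a,b}$ are taken at
the critical point}. We write $Z_\ell^{(t)}$ for the partition function at
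$h_c(\gb)-t$, which is obtained from $Z_\ell$ by replacing each $\eta_n$ with
$\eta_n+t$. We also set $\mu:=\bbE|\eta_1|$ and $x_+:=\max(x,0)$.

\subsection{Two estimates and the proof of the theorem}
The first estimate limits the upper tail of the critical partition function.

\begin{lemma}
\label{lem:rare}
Let $\gamma>\ga$. There exists $\ell_0$ such that, for every $\ell\in s\N$ with
$\ell\ge\ell_0$ and every $k\in\N$,
\begin{equation}
\label{eq:rare}
\bbE\left[(\log Z_\ell-D)_+\right]\,\le\,\frac Dk,
\qquad\text{where}\quad D:=\gamma\log(k\ell).
\end{equation}
\end{lemma}

For the second estimate, define
\begin{equation}
g(x):=\bbP(\eta_1<x)-\bbP(\eta_1>x).
\end{equation}
Clearly $|g|\le1$, and $\bbE\,g(\eta_1)=\bbP(\eta_2<\eta_1)-\bbP(\eta_2>\eta_1)=0$.
So, for $u\in[0,1]$, the function $1+ug$ is a probability density with respect to
the law of $\eta_1$. It describes the replacement of $\eta_1$ by
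$\max(\eta_1,\eta_2)$ with probability $u$.

\begin{lemma}
\label{lem:shift}
Let $0\le t\le\kappa/2$ and $u:=2t/\kappa$. For every $\ell\in s\N$,
\begin{equation}
\label{eq:shift}
\bbE\log Z_\ell^{(t)}\,\le\,\bbE\left[L\log Z_\ell\right],
\qquad\text{where}\quad L:=\prod_{n=1}^\ell\big(1+ug(\eta_n)\big).
\end{equation}
\end{lemma}

\noindent{\it Proof of Theorem \ref{th:main}.}
Set $t:=h_c(\gb)-h$. If $t>\kappa/2$, then \eqref{eq:lip} gives
$\tf(\gb,h)\le t\le2t^2/\kappa$, which implies \eqref{eq:main}.

Assume now that $t\le\kappa/2$, and let $u$ and $L$ be as in
Lemma~\ref{lem:shift}. Fix $\gamma>\ga$, take $\ell\ge\ell_0$ and set
\begin{equation}
k:=\big\lceil\ell\,e^{u^2\ell}\big\rceil,\qquad D:=\gamma\log(k\ell),
\qquad W:=(\log Z_\ell-D)_+ .
\end{equation}
The factors of $L$ are independent, take values in $[0,2]$, and have mean $1$ and
second moment at most $1+u^2\le e^{u^2}$. Moreover $W\le\sum_{n=1}^\ell|\eta_n|$,
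by \eqref{eq:triv}. Therefore
\begin{equation}
\bbE\left[L^2W\right]\,\le\,4\mu\,\ell\,e^{u^2\ell}\,\le\,4\mu k,
\end{equation}
while $\bbE W\le D/k$ by Lemma~\ref{lem:rare}. Lemma~\ref{lem:shift} and the
Cauchy--Schwarz inequality now give
\begin{equation}
\label{eq:final}
\bbE\log Z_\ell^{(t)}\,\le\,D+\bbE[LW]
\,\le\,D+\sqrt{\bbE[W]\,\bbE[L^2W]}\,\le\,D+2\sqrt{\mu D}.
\end{equation}
Divide by $\ell$ and let $\ell\to\infty$. Since $D/\ell\to\gamma u^2$, we get
$\tf(\gb,h)\le\gamma u^2=4\gamma t^2/\kappa^2$. Finally let $\gamma\searrow\ga$.
\finish{Theorem \ref{th:main}}

\subsection{Rare stretches in finite volume}
In a system of $k$ blocks of length $\ell$, any jump costs at most about $D$. So it
pays to visit exactly those blocks that yield more than $D$.

\medskip
\noindent{\it Proof of Lemma \ref{lem:rare}.}
By \eqref{eq:K} we can choose $\ell_0$ such that $K(n)\ge2e^{\mu}n^{-\gamma}$ for
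all $n\in s\N$ with $n\ge\ell_0$. Let $N:=k\ell$. If $a\le b$ are multiples of
$\ell$ in $[0,N]$, then
\begin{equation}
\label{eq:gap}
\log Z_{a,b}\,\ge\,-D+\mu-|\eta_b| .
\end{equation}
For $a<b$ this follows from \eqref{eq:jump}. For $a=b$ the left--hand side is zero,
and $D\ge\mu$ because $K(N)\le1$.

Set $Y_j:=\log Z_{j\ell,(j+1)\ell}$ for $0\le j<k$, and call the block
$[j\ell,(j+1)\ell]$ {\sl good} if $Y_j>D$. The interval $[0,N]$ splits into the
good blocks, one gap before each of them, and a last gap that ends at $N$. Gaps may
have length zero. Apply \eqref{eq:super} to this splitting and \eqref{eq:gap} to
each gap:
\begin{equation}
\log Z_N\,\ge\,\sum_{j=0}^{k-1}\ind_{Y_j>D}\big(Y_j-D+\mu-|\eta_{j\ell}|\big)
-D+\mu-|\eta_N| .
\end{equation}
The variable $Y_j$ has the law of $\log Z_\ell$. It depends only on
$\eta_{j\ell+1},\dots,\eta_{(j+1)\ell}$, so it is independent of $\eta_{j\ell}$.
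The centered terms $\mu-|\eta_{j\ell}|$ and $\mu-|\eta_N|$ thus disappear in
expectation, and
\begin{equation}
\bbE\log Z_N\,\ge\,k\,\bbE\left[(\log Z_\ell-D)_+\right]-D .
\end{equation}
By \eqref{eq:F}, the left--hand side is at most $N\,\tf(\gb,h_c(\gb))=0$.
\finish{Lemma \ref{lem:rare}}

\subsection{Changing one charge at a time}
Here the polymer enters only through the fact that $Z_\ell$ is an affine function
of each $e^{\eta_n}$, with nonnegative coefficients.

\medskip
\noindent{\it Proof of Lemma \ref{lem:shift}.}
Let $X$ and $X'$ be independent copies of $\eta_1$, and let $f(x):=\log(A+Be^x)$,
with $A,B\ge0$ not both zero. We first show that
\begin{equation}
\label{eq:one}
\bbE f(X+t)\,\le\,\bbE\left[\big(1+ug(X)\big)f(X)\right].
\end{equation}
The derivative $f'(x)=Be^x/(A+Be^x)$ is nondecreasing and takes values in $[0,1]$.
For all $x,y\in\R$,
\begin{equation}
\label{eq:tangent}
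f(y)-f(x)=\log\left(1+(e^{y-x}-1)f'(x)\right)\,\le\,(e^{y-x}-1)f'(x).
\end{equation}
Since $t\le1/4$ we have $e^t-1\le2t=u\kappa$. Hence \eqref{eq:tangent}, with $x=X$
and $y=X+t$, gives
\begin{equation}
\label{eq:up}
\bbE f(X+t)-\bbE f(X)\,\le\,u\kappa\,\bbE f'(X).
\end{equation}
On the other hand, by the symmetry between $X$ and $X'$ and by \eqref{eq:tangent}
with $x=X$ and $y=X'$,
\begin{equation}
\label{eq:down}
\begin{split}
\bbE\left[g(X)f(X)\right]&=\bbE\left[f(X)-f(X');\,X>X'\right]\\
&\ge\bbE\left[\big(1-e^{X'-X}\big)_+\,f'(X)\right]\\
&\ge\bbE\left[\big(1-e^{X'-X}\big)_+\right]\bbE f'(X)\,=\,\kappa\,\bbE f'(X).
\end{split}
\end{equation}
The last inequality is Chebyshev's: given $X'$, both factors are bounded
nondecreasing functions of $X$, so their covariance is nonnegative. Together,
\eqref{eq:up} and \eqref{eq:down} prove \eqref{eq:one}.

Now write
$\Phi(x_1,\dots,x_\ell):=\log\bE\big[\exp(\sum_{n=1}^\ell x_n\Delta_n);\,S_\ell=0\big]$
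and, for $0\le j\le\ell$,
\begin{equation}
I_j:=\bbE\left[\Phi(\eta_1,\dots,\eta_j,\,\eta_{j+1}+t,\dots,\eta_\ell+t)
\prod_{n=1}^j\big(1+ug(\eta_n)\big)\right].
\end{equation}
These expectations are finite by \eqref{eq:triv}. Since $\Delta_j\in\{0,1\}$, the
function $\Phi$ has the form $\log(A+Be^{x_j})$ when its other arguments are fixed.
Applying \eqref{eq:one} to $\eta_j$, conditionally on the other charges, we get
$I_{j-1}\le I_j$. Thus $I_0\le I_\ell$, which is \eqref{eq:shift}.
\finish{Lemma \ref{lem:shift}}

\appendix

\section{The constant for Gaussian charges}
\label{app:gauss}

This appendix is not needed for Theorem~\ref{th:main}. It shows that the uniform
price for jumps in Lemma~\ref{lem:rare} loses nothing with respect to the usual
rare stretch argument. For standard Gaussian $\go_1$ we recover the known bound
\cite{GTprl,G,CdH}
\begin{equation}
\label{eq:gauss}
\tf\big(\gb,h_c(\gb)-t\big)\,\le\,\frac{\ga\,t^2}{2\gb^2}\qquad\text{for all }t\ge0 .
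\end{equation}
We keep the notation of Section~\ref{sec:proof}, but we set $v:=t/\gb$ and
\[
L:=\prod_{n=1}^\ell\exp\left(\frac v\gb\big(\eta_n+h_c(\gb)\big)-\frac{v^2}2\right).
\]
This density translates each charge by $t$, so
$\bbE\log Z_\ell^{(t)}=\bbE[L\log Z_\ell]\le D+\bbE[LW]$. Fix $q>1$ and choose
$k:=\lceil\ell^{1/(q-1)}e^{qv^2\ell/2}\rceil$. As before,
\[
\bbE\left[L^qW\right]\,\le\,C\,\ell\,e^{q(q-1)v^2\ell/2}\,\le\,C\,k^{q-1},
\]
with $C$ independent of $\ell$. By H\"older's inequality and Lemma~\ref{lem:rare},
\[
\bbE[LW]\,\le\,\bbE[W]^{1-1/q}\,\bbE\left[L^qW\right]^{1/q}
\,\le\,C^{1/q}D^{1-1/q}\,=\,o(\ell).
\]
Since $D/\ell\to\gamma qv^2/2$, we obtain \eqref{eq:gauss} by letting
$\ell\to\infty$, and then $q\searrow1$ and $\gamma\searrow\ga$.

\end{document}
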